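# Whether a tripos is determined by its topos is independent of ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can inequivalent triposes over **Set** give rise to equivalent toposes? Hyland, Johnstone and Pitts raised this question for localic toposes in 1980, and Frey and Streicher raised it in general. We answer both. The general question is independent of ZFC. In every nontrivial set-forcing extension there are toposes arising from arbitrarily many inequivalent triposes. Under a consistent partition principle, every tripos is determined by its topos, and every geometric morphism between such toposes comes from the triposes. Without extra axioms, each localic topos, each relative realizability topos and the modified realizability topos arises from exactly one tripos.

## 1. Introduction

A *tripos* means a tripos over **Set** in the original sense of Hyland, Johnstone and Pitts [5], so it has a generic predicate. A tripos $P$ yields a topos $\mathbf{Set}[P]$ and a *constant objects functor* $\nabla_P:\mathbf{Set}\to\mathbf{Set}[P]$. This construction covers localic toposes and the toposes of intuitionistic and classical realizability.

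The tripos can be recovered from the topos together with $\nabla_P$. The question is whether the topos alone suffices:

> **(U)** If $\mathbf{Set}[P]\simeq\mathbf{Set}[Q]$, then $P\simeq Q$.

There is a companion question about morphisms. A geometric morphism $f:\mathbf{Set}[Q]\to\mathbf{Set}[P]$ comes from a geometric morphism of triposes exactly when $f^*\nabla_P\cong\nabla_Q$ (see [9, §2.5]). Is this condition automatic?

### Previous results

- The case of (U) for localic toposes was raised in [5, p. 228]. Frey and Streicher [2] record that question and state the general one as open. They give counterexamples for the weaker notion of tripos in [11], which requires no generic predicate.
- Stekelenburg [14, §4.1] described the points $f$ of a relative realizability topos $\mathsf{RT}(A',A)$ that satisfy $f^*\nabla\cong\mathrm{id}$. He left open whether all points satisfy this, even over **Set**.
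- Johnstone [7] proved that geometric morphisms preserve constant objects when both toposes are ordinary realizability toposes over partial combinatory algebras.
- Castro, Miquel and Worytkiewicz [1] showed that a tripos is localic if its category of assemblies is a Grothendieck topos. That hypothesis depends on the presentation, and not only on $\mathbf{Set}[P]$.

### New results

Call a functor *pointed* if it preserves the terminal object. Consider the following induced Ramsey principle for matrices.

> **(R)** For all nonempty sets $X,Y,I,\Lambda$ and every $m:X\times Y\to I$, there is a function $M:A\times B\to I$ with the following property. For every $c:A\times B\to\Lambda$ there are $a:X\to A$, $b:Y\to B$ and $\varphi:I\to\Lambda$ such that, for all $x,y$,
> $$M(ax,by)=m(x,y),\qquad c(ax,by)=\varphi(m(x,y)).\tag{1}$$

**Theorem A.** *If ZFC is consistent, then (U) is neither provable nor refutable. More precisely:*

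1. *Assume (R). For every tripos $P$, the functor $\nabla_P$ is initial among pointed functors $\mathbf{Set}\to\mathbf{Set}[P]$. Every geometric morphism $\mathbf{Set}[Q]\to\mathbf{Set}[P]$ preserves constant objects, and (U) holds.*
2. *Every countable model of ZFC has a class-forcing extension satisfying ZFC + (R).*
3. *Suppose the universe is a nontrivial set-forcing extension of an inner model of ZFC. For every cardinal $\lambda\geq2$, some well-pointed topos with choice and a natural numbers object arises from $\lambda$ pairwise inequivalent triposes.*

So adding one Cohen real refutes (U). More generally, (U) implies the Ground Axiom of Hamkins and Reitz [12], which is the negation of the hypothesis of (3).

For the standard examples no extra axiom is needed. In a cocomplete topos, write $\Delta I=\coprod_I1$.

**Theorem B.** *Let $P$ be any tripos and $f:\mathcal F\to\mathbf{Set}[P]$ a geometric morphism.*

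1. *If $\mathcal F$ is cocomplete, then $f^*\nabla_P\cong\Delta$.*
2. *If $\mathcal F=\mathbf{Set}[Q]$ and $\nabla_Q$ is full, then $f^*\nabla_P\cong\nabla_Q$.*

**Corollary C.**

1. *If $\mathbf{Set}[P]$ is cocomplete, then $P$ is equivalent to the localic tripos $I\mapsto\mathrm{Sub}(1)^I$. In particular, a localic topos arises from exactly one tripos, up to equivalence.*
2. *The same uniqueness holds for every ordinary or relative realizability topos over* **Set**, *including the effective topos, and for the modified realizability topos.*
3. *Every point $f$ of a relative realizability topos over* **Set** *satisfies $f^*\nabla\cong\mathrm{id}$. So the points constructed from filters in [14, §4.1] are all its points.*

Part (1) answers the question of Hyland, Johnstone and Pitts, and part (3) answers Stekelenburg's question over **Set**. Theorem B(2) contains Johnstone's theorem.

### Sources of the methods

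Principle (R) is a bipartite form of the induced partition theorems whose consistency was established by Shelah [13]. Theorem A(2) belongs to that line of work. We include a direct proof of the exact form we need, without large cardinals. Hajnal and Komjáth [4] and Komjáth [8] showed that set forcing destroys induced partition theorems of this kind.

The proof of Theorem A(3) lifts one embedding in several ways. This idea comes from Woodin's construction, from a measurable cardinal, of distinct normal ultrafilters with the same ultrapower (see [3]). Lemma 2.1 uses König's diagonal argument.

### Foundations

Since functors on **Set** are classes, we work in Gödel–Bernays set theory with global choice, which is conservative over ZFC. Principle (R) is a first-order sentence, and so is "$V$ is a Cohen extension of $L$". Their consistency with ZFC therefore gives their consistency with this class theory. Thus parts (1)–(3) of Theorem A imply the independence assertion.

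For standard facts about forcing and partition relations we refer to [6].

## 2. Three lemmas on constant objects

Call $F:\mathbf{Set}\to\mathcal E$ a *tripos functor* if $\mathcal E$ is an elementary topos, $F$ preserves finite limits, and:

- **(T1)** Every object of $\mathcal E$ is a quotient of a subobject of some $FJ$.
- **(T2)** There are a set $\Sigma$ and a subobject $T\subseteq F\Sigma$ such that every subobject of every $FK$ equals $(F\chi)^*T$ for some $\chi:K\to\Sigma$.

We use the following standard correspondence ([5], [10], [11]; see [2, §2]).

**Fact.** For a tripos $P$, the functor $\nabla_P$ is a tripos functor and $P\simeq\mathrm{Sub}(\nabla_P-)$. Conversely, for a tripos functor $F:\mathbf{Set}\to\mathcal E$, the indexed poset $P_F=\mathrm{Sub}(F-)$ is a tripos, and there is an equivalence $\mathbf{Set}[P_F]\simeq\mathcal E$ carrying $\nabla_{P_F}$ to $F$. Hence $P_F\simeq P_{F'}$ if and only if $HF\cong F'$ for some equivalence of toposes $H$.

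In Sections 2–4, fix a tripos functor $F:\mathbf{Set}\to\mathcal E$, with $\Sigma$ and $T$ as in (T2). That axiom shows that $\Sigma$ is nonempty. It also shows that $F\emptyset$ has only one subobject, so $F\emptyset$ is initial. Write $\pi_\sigma:I^\Sigma\to I$ for evaluation at $\sigma\in\Sigma$.

If $G$ is a pointed functor on **Set**, each $i\in I$ gives a *standard point* $G(i):1\to GI$. For pointed functors $G,G'$ with the same codomain, call a map $\alpha:GI\to G'I$ *standard* if $\alpha\circ G(i)=G'(i)$ for all $i\in I$.

**Lemma 2.1.** *Suppose $S\subseteq F(I^\Sigma)$ contains every standard point. Then there are $\sigma\in\Sigma$ and a section $s:I\to I^\Sigma$ of $\pi_\sigma$ such that $Fs$ factors through $S$.*

*In particular, if two maps $u,v:F(I^\Sigma)\to X$ agree on standard points, then $u\circ Fs=v\circ Fs$ for some such $\sigma$ and $s$.*

*Proof.* The case $I=\emptyset$ is trivial, so let $I\neq\emptyset$. Write $S=(F\chi)^*T$ with $\chi:I^\Sigma\to\Sigma$.

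We claim that $\pi_\sigma$ maps $\chi^{-1}(\sigma)$ onto $I$ for some $\sigma$. Otherwise, choose $x(\sigma)\in I\setminus\pi_\sigma[\chi^{-1}(\sigma)]$ for each $\sigma$. This defines $x\in I^\Sigma$, and taking $\sigma=\chi(x)$ gives a contradiction.

So some $\pi_\sigma$ has a section $s$ for which $\chi s$ is constant with value $\sigma$. Take any $i\in I$. The standard point $F(s(i))$ lies in $S$, so $F(\sigma)$ lies in $T$. The map $F\chi\circ Fs$ factors through the point $F(\sigma)$, hence through $T$. Thus $Fs$ factors through $S$.

For the last assertion, let $S$ be the equalizer of $u$ and $v$. ∎

**Lemma 2.2.** *For each object $X$ of $\mathcal E$ there are a nonempty set $\Lambda_X$ and a subobject $E_X\subseteq F\Lambda_X\times X$ with the following property. For every set $K$, every subobject of $FK\times X$ equals $(Fr\times X)^*E_X$ for some $r:K\to\Lambda_X$.*

*Proof.* By (T1), choose $Y\subseteq FJ$ and an epimorphism $e:Y\to X$. Put $\Lambda_X=\Sigma^J$. Pull $T$ back along $F(\mathrm{ev}):F\Lambda_X\times FJ\to F\Sigma$ and restrict to $F\Lambda_X\times Y$. Let $E_X$ be the image of the result under $1\times e$.

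Given $R\subseteq FK\times X$, regard $(1\times e)^*R$ as a subobject of $F(K\times J)$. By (T2) it is classified by a function $K\times J\to\Sigma$. Let $r:K\to\Sigma^J$ be the transpose of that function. Images are stable under pullback, so $(Fr\times X)^*E_X$ is the image of $(1\times e)^*R$ under $1\times e$. That image is $R$. ∎

We call such an $r$ a *name* of the subobject. A name of a map $u:FK\to X$ is a name of its graph. We will use two evident properties:

- Maps with a common name are equal.
- If $r$ names $u$ and $h:J\to K$, then $rh$ names $u\circ Fh$.

**Lemma 2.3.** *For every pointed $G:\mathbf{Set}\to\mathcal E$ and every set $I$, there is a standard map $FI\to GI$.*

*Proof.* Put $K=I^\Sigma$ and $X=GK$. For each $k\in K$, choose a name $r(k)\in\Lambda_X$ of the map $G(k):F1\cong1\to X$. Let $R\subseteq FK\times X$ be the subobject named by $r$. Its pullback along $F(k)\times X$ is the graph of $G(k)$. Therefore
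$$S=\{z\in FK\mid\exists!x\in X.\ R(z,x)\}$$
contains every standard point.

Take $\sigma$ and $s$ from Lemma 2.1. Then $(Fs\times X)^*R$ is the graph of a map $u:FI\to GK$, and $u\circ F(i)=G(s(i))$ for every $i$. So $G\pi_\sigma\circ u$ is standard. ∎

The issue is whether these standard maps can be chosen naturally in $I$.

## 3. Results without extra axioms

**Proposition 3.1.** *Let $f:\mathcal F\to\mathcal E$ be a geometric morphism. Let $D:\mathbf{Set}\to\mathcal F$ be a pointed functor such that:*

*(a) for every pointed $G:\mathbf{Set}\to\mathcal F$ and every $I$, there is a standard map $DI\to GI$;*

*(b) maps $DI\to DJ$ that agree on standard points are equal.*

*Then $f^*F\cong D$.*

*Proof.* Put $H=f^*F$. Apply Lemma 2.3 to $f_*D$ and transpose, obtaining standard maps $\gamma_I:HI\to DI$. By (a) there are standard maps $\alpha_I:DI\to HI$.

Fix $I$ and put $K=I^\Sigma$. The maps $\alpha_K\gamma_K$ and $\mathrm{id}_{HK}$ agree on standard points. So do their transposes $FK\to f_*HK$. By Lemma 2.1, some $\pi_\sigma$ has a section $s$ with $\alpha_K\gamma_K\circ Hs=Hs$. Consequently
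$$H\pi_\sigma\circ\alpha_K\circ\gamma_K\circ Hs=\mathrm{id}_{HI}.\tag{2}$$

Thus $H\pi_\sigma\circ\alpha_K:DK\to HI$ is a split epimorphism, and it takes standard points to standard points. By (b), any two maps $HI\to DJ$ that agree on standard points are therefore equal.

For $h:I\to J$, the maps $Dh\circ\gamma_I$ and $\gamma_J\circ Hh$ agree on standard points. Hence $\gamma$ is natural. Substituting $\gamma_K\circ Hs=Ds\circ\gamma_I$ in (2) shows that $\gamma_I$ has a left inverse. Also $\gamma_I\alpha_I=\mathrm{id}$ by (b). So $\gamma$ is a natural isomorphism. ∎

*Proof of Theorem B.* For $D=\Delta$, conditions (a) and (b) follow from the universal property of coproducts.

For $D=\nabla_Q$, condition (a) is Lemma 2.3. Condition (b) is trivial if $\mathcal F$ is degenerate. Otherwise, distinct elements of $J$ give distinct standard points of $DJ$, since their equalizer is $D\emptyset=0$. By fullness, any two maps $DI\to DJ$ have the form $Dh$ and $Dk$. If they agree on standard points, then $h=k$. ∎

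*Proof of Corollary C.* (1) Apply Theorem B(1) to the identity morphism. It gives $P(I)\simeq\mathrm{Sub}(\Delta I)\cong\mathrm{Sub}(1)^I$, naturally in $I$.

(2) By Theorem B(2), applied to an equivalence, it suffices that $\nabla_Q$ is full for the usual tripos $Q$ of each of these toposes. We recall why this holds.

In these triposes, existential quantification along $I\times J\to I$, for $J\ne\emptyset$, is given by unions of sets of realizers. A predicate is valid when a single realizer belongs to all its values. (In relative realizability that realizer must lie in $A'$, and in modified realizability it must be an actual realizer.) Let $R$ be a functional relation representing a map $\nabla_QI\to\nabla_QJ$. A realizer of its totality lets us choose $h:I\to J$ such that $R(i,h(i))$ is valid. Then $R$ represents $\nabla_Qh$. If $J$ is empty, nondegeneracy forces $I$ to be empty too.

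(3) This is Theorem B(1) with $\mathcal F=\mathbf{Set}$. ∎

## 4. The partition principle gives a universal property

We prove Theorem A(1). Fix a pointed functor $G:\mathbf{Set}\to\mathcal E$. Call a standard map $\beta:FI\to GI$ *coherent* if there is a standard map $\tilde\beta:F(I^\Sigma)\to G(I^\Sigma)$ such that
$$G\pi_\sigma\circ\tilde\beta=\beta\circ F\pi_\sigma\qquad\text{for all }\sigma\in\Sigma.$$

**Lemma 4.1.** *If $\beta:FI\to GI$ and $\gamma:FJ\to GJ$ are coherent, then $Gh\circ\beta=\gamma\circ Fh$ for every $h:I\to J$.*

*Proof.* The maps $G(h^\Sigma)\circ\tilde\beta$ and $\tilde\gamma\circ F(h^\Sigma)$ agree on standard points. By Lemma 2.1, some $\pi_\sigma$ has a section $s$ with
$$G(h^\Sigma)\circ\tilde\beta\circ Fs=\tilde\gamma\circ F(h^\Sigma)\circ Fs.$$
Compose both sides with $G\pi_\sigma:G(J^\Sigma)\to GJ$. Use coherence and the identities $\pi_\sigma h^\Sigma=h\pi_\sigma$ and $\pi_\sigma s=\mathrm{id}$. The left side becomes $Gh\circ\beta$, and the right side becomes $\gamma\circ Fh$. ∎

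**Lemma 4.2.** *If (R) holds, then for every $I$ there is a coherent map $FI\to GI$.*

*Proof.* This is trivial for $I=\emptyset$. Otherwise, apply (R) to the evaluation map $m:I^\Sigma\times\Sigma\to I$ and the set $\Lambda=\Lambda_{GI}$ of Lemma 2.2. We obtain $M:A\times B\to I$.

By Lemma 2.3, choose a standard map $\alpha:FA\to GA$. For each $y\in B$, choose a name $c(-,y):A\to\Lambda$ of the map
$$u_y=G(M(-,y))\circ\alpha:FA\to GI.$$
By (R) there are $a:I^\Sigma\to A$, $b:\Sigma\to B$ and $\varphi:I\to\Lambda$ with
$$M(ax,b\sigma)=x(\sigma),\qquad c(ax,b\sigma)=\varphi(x(\sigma)).$$

Define $r:A\to I^\Sigma$ by $r(z)(\sigma)=M(z,b\sigma)$. Then $ra=\mathrm{id}$, so the map
$$\tilde\beta=Gr\circ\alpha\circ Fa$$
is standard. For every $\sigma$, the map $G\pi_\sigma\circ\tilde\beta=u_{b\sigma}\circ Fa$ has the name $\varphi\pi_\sigma$.

Let $d:I\to I^\Sigma$ be the diagonal, fix $\sigma_0\in\Sigma$, and put $\beta=G\pi_{\sigma_0}\circ\tilde\beta\circ Fd$. This map is standard and has the name $\varphi\pi_{\sigma_0}d=\varphi$. So $\beta\circ F\pi_\sigma$ also has the name $\varphi\pi_\sigma$, and therefore equals $G\pi_\sigma\circ\tilde\beta$. ∎

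*Proof of Theorem A(1).* By Lemma 4.2, and Lemma 4.1 with $h=\mathrm{id}$, there is exactly one coherent map $FI\to GI$ for each $I$. By Lemma 4.1 these maps form a natural transformation. Conversely, the components of any natural transformation $F\to G$ are standard, since $G1$ is terminal, and are coherent by naturality. So there is exactly one natural transformation $F\to G$. That is, $F$ is initial among pointed functors.

Now let $f:\mathbf{Set}[Q]\to\mathbf{Set}[P]$ be geometric, and let $G:\mathbf{Set}\to\mathbf{Set}[Q]$ be pointed. Natural transformations $f^*\nabla_P\to G$ correspond to natural transformations $\nabla_P\to f_*G$, and there is exactly one of the latter. Thus $f^*\nabla_P$ and $\nabla_Q$ are both initial, hence isomorphic. Taking $f$ to be an equivalence gives (U). ∎

## 5. Consistency of the partition principle

Let $\mu$ be an infinite cardinal. Call $M:\theta\times\theta\to\mu$ a *$\mu$-Ramsey matrix* if, for all $m:\mu\times\mu\to\mu$ and $c:\theta\times\theta\to\mu$, there are $a,b:\mu\to\theta$ and $\varphi:\mu\to\mu$ satisfying (1).

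If such matrices exist for arbitrarily large $\mu$, then (R) holds. Indeed, regard $X,Y,I,\Lambda$ as subsets of $\mu$ and extend $m$ arbitrarily. Then compose $M$ and $\varphi$ with retractions $\mu\to I$ and $\mu\to\Lambda$, respectively.

We need a two-dimensional $\Delta$-system lemma.

**Lemma 5.1.** *For infinite cardinals $\nu,\rho$ there is a cardinal $\theta(\nu,\rho)$ with the following property. Let $A,B$ have that size. To each $z\in A\times B$ assign a function $w_z$ with domain $\nu$, and one of at most $2^\nu$ colours. Then there are $A'\subseteq A$ and $B'\subseteq B$ of size $\rho$ such that the colour is constant on $A'\times B'$ and*
$$w_z(\xi)=w_{z'}(\eta)\ \Longrightarrow\ w_z(\xi)=w_{z'}(\xi)\tag{3}$$
*for all $z,z'\in A'\times B'$ and $\xi,\eta<\nu$.*

*Proof.* Put $\kappa=2^\nu+\rho$. By the Erdős–Rado theorem, choose $\theta$ with $\theta\to(\kappa^+)^4_\kappa$. Identify $A$ and $B$ with $\theta$.

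Label each quadruple $\alpha_0<\alpha_1<\alpha_2<\alpha_3$ by the colour of $(\alpha_0,\alpha_1)$ together with the set
$$\{(i,j,k,l,\xi,\eta)\mid w_{(\alpha_i,\alpha_j)}(\xi)=w_{(\alpha_k,\alpha_l)}(\eta)\}.$$
There are at most $2^\nu$ labels. Take a homogeneous set of order type $\kappa^+$. Let $A'$ consist of its first $\rho$ elements and $B'$ of the next $\rho$. The colour is then constant on $A'\times B'$.

For $z=(a,b)$ and $z'=(a',b')$ in $A'\times B'$, define the *pattern* of $(z,z')$ to be the order relation ($<$, $=$ or $>$) between $a$ and $a'$, together with that between $b$ and $b'$. By homogeneity, the truth of $w_z(\xi)=w_{z'}(\eta)$ depends only on $\xi$, $\eta$ and the pattern.

Suppose this equation holds. Choose $z_0,z_1,z_2\in A'\times B'$ such that every pair $(z_k,z_l)$ with $k<l$ has the pattern of $(z,z')$. Then
$$w_{z_1}(\xi)=w_{z_2}(\eta)=w_{z_0}(\xi)=w_{z_1}(\eta).$$
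The pairs $(z_1,z_1)$ and $(z',z')$ have the same pattern, so $w_{z'}(\xi)=w_{z'}(\eta)$. This gives (3). ∎

For an infinite cardinal $\mu$, put
$$\nu=2^\mu,\qquad\rho=\theta(\mu,\mu),\qquad\theta=\theta(\nu,\rho).$$
Let $\mathbb Q_\mu$ be the forcing whose conditions are the partial functions $\theta\times\theta\to\mu$ of size at most $\mu$. It is ${\leq}\mu$-closed. By the usual $\Delta$-system argument, its antichains have size at most $\nu$.

**Lemma 5.2.** *The generic function $M$ added by $\mathbb Q_\mu$ is a $\mu$-Ramsey matrix in the extension.*

*Proof.* By closure, every $m:\mu\times\mu\to\mu$ in the extension lies in the ground model. Fix such an $m$ and a nonempty condition $p$ forcing $\dot c:\theta\times\theta\to\mu$. It suffices to find $a,b,\varphi$ and an extension of $p$ that forces (1).

*Step 1: separate the entries.* For each $z\in\theta\times\theta$, choose a maximal antichain of extensions of $p$ that decide $\dot c(z)$. Let $D_z$ be the union of their domains and $\{z\}$. Then $|D_z|\leq\nu$ and $\operatorname{dom}p\subseteq D_z$. By taking the union with a compatible member of the antichain, we obtain:

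> (†) Every extension of $p$ with domain contained in $D_z$ has a further extension, with domain contained in $D_z$, that decides $\dot c(z)$.

Choose surjections $w_z:\nu\to D_z$ with $w_z(0)=z$. Lemma 5.1 gives a rectangle $Z$, with sides of size $\rho$, on which (3) holds. If $z,z'\in Z$ and $z\in D_{z'}$, then $w_z(0)=w_{z'}(\eta)$ for some $\eta$, so (3) gives $z=z'$. Therefore, for $z\in Z$, the set
$$S_z=D_z\cap\bigcup_{z'\in Z\setminus\{z\}}D_{z'}$$
does not contain $z$. It does contain $\operatorname{dom}p$.

*Step 2: decide the colour for each possible entry.* Fix $z\in Z$. By recursion on $i<\mu$, use (†) to choose a condition $t_i$ with domain contained in $D_z$ that extends
$$p\ \cup\ \bigcup_{k<i}(t_k{\restriction}S_z)\ \cup\ \{(z,i)\}$$
and forces a value $\dot c(z)=\varphi_z(i)$. The displayed set is a condition, because the restrictions $t_k{\restriction}S_z$ form an increasing chain and $z\notin S_z$.

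Put
$$q_z=\bigcup_{i<\mu}t_i{\restriction}S_z,\qquad q_{z,i}=q_z\cup t_i.$$
Each $q_{z,i}$ is a condition extending $p$, with domain contained in $D_z$. Its restriction to $S_z$ is $q_z$, independently of $i$. It forces $M(z)=i$ and $\dot c(z)=\varphi_z(i)$.

*Step 3: make the conditions compatible.* For $z\in Z$, choose a surjection $w'_z:\mu\to\operatorname{dom}q_z$, and colour $z$ by the pair $(q_z\circ w'_z,\varphi_z)$. There are at most $2^\mu$ colours. Lemma 5.1 gives a rectangle $A'\times B'\subseteq Z$, with sides of size $\mu$, on which the colour has a constant value $(e,\varphi)$ and (3) holds for $w'$.

The conditions $q_z$, for $z\in A'\times B'$, are pairwise compatible. Indeed, by (3) a common point of the domains of $q_z$ and $q_{z'}$ has the form $w'_z(\xi)=w'_{z'}(\xi)$. Both conditions give it the value $e(\xi)$.

Choose bijections $a:\mu\to A'$ and $b:\mu\to B'$, and put
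$$q=\bigcup_{x,y<\mu}q_{(ax,by),\,m(x,y)}.$$
The terms belonging to distinct points $z,z'$ overlap only inside $D_z\cap D_{z'}\subseteq S_z\cap S_{z'}$. There they coincide with the compatible conditions $q_z$ and $q_{z'}$. So $q$ is a function, and it has size at most $\mu$. It extends $p$ and forces (1). ∎

*Proof of Theorem A(2).* Define an iteration $(\mathbb P_\alpha)_{\alpha\in\mathrm{Ord}}$ with full support at every limit ordinal, and force with its union. At stage $\alpha$, use $\mathbb Q_{\mu_\alpha}$ as computed in the extension by $\mathbb P_\alpha$. Here $\mu_\alpha$ is the least infinite regular cardinal above $|\mathbb P_\alpha|$ and above all possible values of the ordinals $\theta$ used at earlier stages.

The part of the iteration from stage $\alpha$ onwards is forced to be ${\leq}\mu_\alpha$-closed. Class iterations whose tails are closed to arbitrarily high degree preserve ZFC; these are the progressively closed iterations of [12, Appendix].

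Stage $\alpha$ adds a $\mu_\alpha$-Ramsey matrix, by Lemma 5.2. The remaining forcing is ${\leq}\mu_{\alpha+1}$-closed, so it adds no new functions $m$ or $c$ relevant to that matrix. The matrix therefore remains $\mu_\alpha$-Ramsey. The $\mu_\alpha$ are unbounded, so (R) holds in the final model. ∎

## 6. Inequivalent triposes with the same topos

We prove Theorem A(3). Suppose that $V=W[g]\neq W$, where $W$ is an inner model of ZFC and $g\subseteq\mathbb P\in W$ is $W$-generic. After restricting below a condition in $g$, we may assume that $\mathbb P$ has a largest element and that every condition has two incompatible extensions.

The plan is to build a model of set theory containing $\lambda$ different copies of $g$. Each copy determines a tripos functor into the category of sets of that model. To prevent any equivalence from exchanging the copies, we code each one into cardinalities.

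**Lemma 6.1.** *In $W$, let $\mathbb S$ be a forcing and $\dot a$ an $\mathbb S$-name for a subset of a set $L\in W$. There are cardinals $\kappa_\xi$, for $\xi\in L$, and an iteration $\mathbb S*\dot{\mathbb C}$ forcing that, for all $\xi\in L$,*
$$\xi\in\dot a\iff\text{there is a surjection }\kappa_\xi\to(\kappa_\xi^+)^W.$$

*Proof.* Assume that $L$ is an ordinal, and take an infinite cardinal $\delta\geq|L|,|\mathbb S|$. Define recursively
$$\mu_\xi=\max\Bigl(\delta,\ \sup_{\eta<\xi}\kappa_\eta^+\Bigr),\qquad\kappa_\xi=(2^{\mu_\xi})^+.$$
Forcing with $\mathbb S$ preserves cardinals above $\delta$ and the values $2^{\mu_\xi}$. In its extension, let $\mathbb C$ be the full-support product of the collapses $\mathrm{Col}(\kappa_\xi,\kappa_\xi^+)$ for $\xi\in a$. This adds the required surjection for each $\xi\in a$.

For $\xi\notin a$, write $\mathbb C=\mathbb C_{>\xi}\times\mathbb C_{<\xi}$. The first factor is ${\leq}\kappa_\xi$-closed. The second has size at most $2^{\mu_\xi}<\kappa_\xi$. Forcing with them in this order shows that $\kappa_\xi^+$ remains a cardinal. ∎

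### The topos

In $W$, let $\mathbb S$ be the finite-support product of $\lambda$ copies of $\mathbb P$. Let $\dot g_i$, for $i<\lambda$, name the generic filters on the factors. By density, $\dot g_i\neq\dot g_j$ is forced whenever $i\neq j$.

Apply Lemma 6.1 to $L=\lambda\times\mathbb P$ and the name for $\{(i,p)\mid p\in\dot g_i\}$. Let $\mathbb B$ be the Boolean completion of $\mathbb S*\dot{\mathbb C}$ in $W$. Then $\mathbb B$ forces that, for all $i$ and $p$,
$$p\in\dot g_i\iff\text{there is a surjection }\kappa_{i,p}\to(\kappa_{i,p}^+)^W.\tag{4}$$

Now work in $V$. The Boolean values
$$[\![\check p\in\dot g_i]\!]\qquad(p\in g,\ i<\lambda)$$
have the finite intersection property. Indeed, finitely many members of $g$ have a common extension, which we can place in each of the finitely many coordinates concerned. Choose an ultrafilter $\mathcal U\in V$ on $\mathbb B$ containing all these values.

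Let $N=W^{\mathbb B}/\mathcal U$, and write $[x]$ for the element represented by a name $x$. The Boolean-valued model $W^{\mathbb B}$ is full, so Łoś's theorem holds:
$$N\models\psi([x_1],\dots,[x_n])\iff[\![\psi(x_1,\dots,x_n)]\!]\in\mathcal U.$$
This requires neither that $\mathcal U$ be generic nor that it belong to $W$. Thus $N$ is a class model of ZFC, possibly ill-founded.

Let $\mathcal E$ be the category of sets and functions of $N$. It is a well-pointed topos with choice and a natural numbers object.

### The functors

For a $\mathbb P$-name $\tau\in W$ and $i<\lambda$, let $\tau_i$ be the $\mathbb B$-name for the interpretation of $\tau$ by $\dot g_i$. Define
$$e_i:V\to N,\qquad e_i(\tau^g)=[\tau_i].$$

**Lemma 6.2.** *The map $e_i$ is well defined and preserves bounded formulas. Moreover, $e_i(x)=[\check x]$ for $x\in W$, and $e_i(g)=[\dot g_i]$.*

*Proof.* Suppose a bounded formula $\psi(\tau^g,\dots)$ holds in $V$. Some $p\in g$ forces $\psi(\tau,\dots)$ over $W$. The filter $\dot g_i$ is forced to be $W$-generic, and bounded formulas are absolute. Hence
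$$[\![\check p\in\dot g_i]\!]\leq[\![\psi(\tau_i,\dots)]\!].$$
The left side belongs to $\mathcal U$, so $N\models\psi([\tau_i],\dots)$.

Applied to equality, this shows that $e_i$ is well defined. The last two assertions follow by taking $\tau$ to be a check name or the canonical name of the generic filter. ∎

Bounded formulas express being a function between given sets, an identity, a composite, a singleton, and a pullback square. So $e_i$ induces a functor $F_i:\mathbf{Set}\to\mathcal E$ that preserves finite limits.

**Lemma 6.3.** *Each $F_i$ is a tripos functor.*

*Proof.* Let $\dot\Gamma$ be the canonical name for the generic ultrafilter on $\mathbb B$.

(T1) Let $x$ be a $\mathbb B$-name, with domain $J\in W$. It is forced that $x$ is contained in the image of $\check J$ under the function that interprets names by $\dot\Gamma$. So $[x]$ is a quotient of a subobject of $[\check J]=F_iJ$.

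(T2) Take $\Sigma=\mathbb B$ and $T=[\dot\Gamma]\subseteq[\check{\mathbb B}]=F_i\Sigma$. Every set in $V$ is in bijection with an ordinal, and $F_i$ preserves isomorphisms. It therefore suffices to classify the subobjects of $F_iK$ for $K\in W$.

Such a subobject is a subset $[x]$ of $[\check K]$ in $N$. Define $\chi:K\to\mathbb B$ in $W$ by $\chi(k)=[\![\check k\in x]\!]$. It is forced that $x\cap\check K=\check\chi^{-1}(\dot\Gamma)$. Since $F_i\chi=[\check\chi]$, we get $[x]=(F_i\chi)^*T$. ∎

By the Fact in Section 2, each $P_i=\mathrm{Sub}(F_i-)$ is a tripos, and $\mathbf{Set}[P_i]\simeq\mathcal E$.

### The triposes are inequivalent

For maps $u:X\to Z$ and $v:Y\to Z$ in a topos, use the internal language to define the subobject
$$\mathrm{Sur}(u,v)=\{z\in Z\mid\text{there is a surjection }u^{-1}(z)\to v^{-1}(z)\}.$$
Equivalences of toposes preserve this construction. In $\mathcal E$, it is computed by interpreting the displayed definition in $N$.

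For $i<\lambda$, consider the following projections, which belong to $W$:
$$u_i:\coprod_{p\in\mathbb P}\kappa_{i,p}\to\mathbb P,\qquad v_i:\coprod_{p\in\mathbb P}(\kappa_{i,p}^+)^W\to\mathbb P.$$
Say that a tripos functor $F$ has property $(*_i)$ if
$$\mathrm{Sur}(Fu_i,Fv_i)=F(g)\quad\text{as subobjects of }F\mathbb P.$$
Here $F(g)$ is a subobject through the inclusion $g\subseteq\mathbb P$. This property is invariant under natural isomorphism and under composition with equivalences. By the Fact, it depends only on the equivalence class of the tripos $P_F$.

For every $j<\lambda$, Lemma 6.2 gives $F_ju_i=[\check u_i]$ and $F_jv_i=[\check v_i]$. By (4) and Łoś's theorem,
$$\mathrm{Sur}(F_ju_i,F_jv_i)=[\dot g_i].$$
On the other hand, $F_j(g)=[\dot g_j]$. So $F_j$ has property $(*_i)$ if and only if $i=j$.

The triposes $P_i$, for $i<\lambda$, are therefore pairwise inequivalent. This completes the proof of Theorem A. ∎

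## 7. A remaining question

We have proved
$$\text{(R)}\ \Longrightarrow\ \text{(U)}\ \Longrightarrow\ \text{Ground Axiom}.$$
We do not know whether either implication reverses, or whether (U) holds in Gödel's constructible universe.

## References

1. F. Castro, A. Miquel and K. Worytkiewicz, *Implicative assemblies*, arXiv:2304.10429.
2. J. Frey and T. Streicher, *Triposes as a generalization of localic geometric morphisms*, arXiv:2005.06019.
3. G. Goldberg, *The uniqueness of elementary embeddings*, arXiv:2103.13961.
4. A. Hajnal and P. Komjáth, *Embedding graphs into colored graphs*, Trans. Amer. Math. Soc. 307 (1988), 395–409.
5. J. M. E. Hyland, P. T. Johnstone and A. M. Pitts, *Tripos theory*, Math. Proc. Cambridge Philos. Soc. 88 (1980), 205–232.
6. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
7. P. T. Johnstone, *Geometric morphisms of realizability toposes*, Theory Appl. Categ. 28 (2013), 241–249.
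8. P. Komjáth, *Ramsey theory and forcing extensions*, Proc. Amer. Math. Soc. 121 (1994), 217–219.
9. J. van Oosten, *Realizability: An Introduction to its Categorical Side*, Studies in Logic 152, Elsevier, 2008.
10. A. M. Pitts, *The Theory of Triposes*, PhD thesis, University of Cambridge, 1981.
11. A. M. Pitts, *Tripos theory in retrospect*, Math. Structures Comput. Sci. 12 (2002), 265–279.
12. J. Reitz, *The Ground Axiom*, PhD thesis, City University of New York, 2006, arXiv:math/0609064.
13. S. Shelah, *Consistency of positive partition theorems for graphs and models*, in *Set Theory and its Applications*, Lecture Notes in Math. 1401, Springer, 1989, 167–193.
14. W. P. Stekelenburg, *Regular functors and relative realizability categories*, arXiv:1106.4121.
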